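\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{example*}{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}

\begin{document}
\title[Commensurability of surface pairs]{Commensurability of surface pairs and their minimal log quotients}
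\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two pairs $(X,C)$, each a normal surface singularity with weighted curves, are commensurable if they have a common log cover. We prove an analogue of Margulis's arithmeticity dichotomy for all pairs which are not log canonical: with two kinds of exception, a commensurability class consists precisely of the log covers of one pair. The exceptions are the weighted homogeneous pairs and the pairs commensurable with the contraction of the diagonal in $B\times B$, where $B$ is an arithmetic curve. When the resolution graph is not star-shaped there are no exceptions, and the graph bounds the degree over the minimal pair. We also show that a log quotient of an orbifold splice quotient is again an orbifold splice quotient, provided its log canonical model has no folded corner.
\end{abstract}
\maketitle

Let $(X,0)$ be a normal complex surface germ, and let $C=\sum n_iC_i$ be a finite, possibly empty, sum of irreducible curves on it, with integer weights $n_i\ge2$. The boundary of the \emph{pair} $P=(X,C)$ is a three-dimensional orbifold. Its finite orbifold coverings are the boundaries of finite maps of pairs, which Neumann and Wahl \cite{nw3} call \emph{log covers}. For $C=0$ these are the finite covers unramified off $0$.

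Passing to a cover can make a singularity much simpler. A splice quotient has an abelian cover given by explicit complete intersection equations \cite{nw1,nw2}, and \cite{nw3} extends this construction to pairs. Abelian covers, however, are only a small part of the Galois theory of a pair. Our aim is to describe everything that can be reached from a given pair by going up and down along arbitrary log covers.

\begin{definition*}
Two pairs are \emph{commensurable} if they have a common log cover. A pair $P_0$ is \emph{minimal} if every pair commensurable with $P_0$ is a log cover of $P_0$.
\end{definition*}

The model is hyperbolic geometry. By the work of Margulis \cite{mar} and Borel \cite{bor}, a commensurability class of finite volume hyperbolic orbifolds of dimension two or three has a minimal element exactly when it is not arithmetic. Mochizuki \cite{moc} drew the consequences for correspondences of algebraic curves. Singularities have a counterpart of hyperbolic volume in Wahl's invariant $\Vol(P)$, which is multiplied by the degree in a log cover and vanishes exactly for log canonical pairs \cite{w1,w2}. Those pairs have been classified, and we leave them aside. But most singularity links are graph manifolds carrying no geometric structure, and Margulis's theorem does not apply to them. Their topological commensurability, studied in \cite{neu}, is a looser relation than ours (Example \ref{ex:top}).

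Weighted homogeneous pairs cannot have a minimal pair, since finite subgroups of $\C^*$ give quotients of arbitrarily small volume. There is a second, less visible, source of exceptions.

\begin{example*}
Let $B$ be a compact Riemann surface of genus at least $2$. The diagonal of $B\times B$ has negative self-intersection and contracts to a singularity $D_B$, which is not weighted homogeneous. An unramified covering $B'\to B$ induces a log cover $D_{B'}\to D_B$. So if $B$ is \emph{arithmetic}, meaning uniformized by an arithmetic Fuchsian group, then $D_B$ inherits all the Hecke correspondences of $B$. Arnold's singularity $x^2+y^3+z^7+yz^5=0$ is commensurable with such a $D_B$ (Example \ref{ex:arnold}).
\end{example*}

Our main result, proved in Section 5, is that there are no other exceptions.

\begin{theoremi}\label{main}
For a pair $P$ of positive volume, exactly one of the following holds:
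\begin{enumerate}
\item $P$ is a log cover of a minimal pair $P_0$, unique up to isomorphism;
\item $P$ is weighted homogeneous, that is, $X$ has a good $\C^*$-action preserving $C$;
\item $P$ is commensurable with $D_B$ for an arithmetic curve $B$.
\end{enumerate}
\end{theoremi}

No assumption is made on the link, and neither the canonical divisor nor the $C_i$ need be $\Q$-Cartier. In case (1) the whole class is described by the finite index subgroups of one finitely generated group, the orbifold fundamental group of the boundary of $P_0$. This gives at once:

\begin{corollary*}
In case $(1)$, any two members of the class are quotients of a single singularity by finite groups. All volumes in the class are integer multiples of $\Vol(P_0)$, and each is attained by only finitely many pairs.
\end{corollary*}

For most topological types, case (1) holds for every analytic structure, with an effective bound.

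\begin{theoremi}\label{nonstar}
Suppose $P$ has positive volume and the graph of its minimal orbifold resolution is not star-shaped. Then $P$ covers a minimal pair, with degree bounded explicitly in terms of the decorated graph (Proposition \ref{volbound}).
\end{theoremi}

\begin{corollary*}
Two oriented orbifolds which bound pairs as in Theorem \ref{nonstar} are the boundaries of commensurable pairs if and only if both cover, preserving orientation, the boundary of one pair.
\end{corollary*}

The class of pairs introduced in \cite{nw3} is well suited to this descent, even though the covers need not be abelian or Galois. In Section 6 we prove the following. A \emph{folded corner} is a dihedral point of the log canonical model, defined after Lemma \ref{charts}.

\begin{theoremi}\label{splice}
Let $P\to P_0$ be a log cover, where $P$ is an orbifold splice quotient of positive volume. If $P_0$ has no folded corner, then $P_0$ is an orbifold splice quotient.
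\end{theoremi}

Here is the plan of the proof of Theorem \ref{main}. Call two log covers $P'\to P$ tangent if they agree to first order along the exceptional curves of the log canonical model. A bound on the number of tangency classes, independent of $P'$, forces a minimal pair to exist. We get such a bound by marking the exceptional curves, which are hyperbolic orbifolds, in a way that every log cover respects. Where two curves meet, the discrepancy of each determines a horocycle on the other. If there is just one smooth curve, we take the first obstruction to linearizing its neighborhood, as in \cite{gra}, and mark the zeros of its harmonic representative. This fails only if there is no obstruction or there are no zeros, and these two cases produce the cones and the $D_B$. Horoball packings are a standard tool for computing commensurators \cite{ghh}, and the role of invariant finite sets for correspondences of curves appears in \cite{kri}.

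Section 1 describes log covers on log canonical models, and Section 2 proves the criterion for a minimal pair. The two kinds of marking are constructed in Sections 3 and 4. Theorems \ref{main} and \ref{nonstar} are deduced in Section 5 and Theorem \ref{splice} in Section 6. Three examples make up Section 7.

\section{Log covers and log canonical models}

For an irreducible curve $D\subset X$, put $n(D)=n_i$ if $D=C_i$ and $n(D)=1$ otherwise. A log cover $f:P'\to P$ is a finite surjective map of germs such that
$$n(f(D'))=m(D')\,n(D')$$
for every irreducible curve $D'\subset X'$, where $m(D')$ is the ramification index. This is the definition of \cite{nw3}, with curves of weight one omitted. Equivalently, $X'-\{0\}\to X-\{0\}$ is a finite connected orbifold covering. So log covers have Galois closures, any two log covers of $P$ are dominated by a third, and commensurability is an equivalence relation. A finite group $G$ of automorphisms of $P$ gives a log cover $P\to P/G$.

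The first lemma is a variant of the construction in \cite[(3.1)]{nw3}.

\begin{lemma}\label{empty}
Every pair has a log cover with $C=0$.
\end{lemma}
\begin{proof}
The divisor class group of $X$ has a divisible subgroup of finite index $r$ \cite{mum}. So there are divisors $D_i$ and meromorphic functions $h_i$ with $(h_i)=r(C_i-n_iD_i)$. Adjoin an $rn_i$-th root of each $h_i$ and normalize. The ramification index is $n_i$ over $C_i$ and $1$ over every other curve.
\end{proof}

Put $\Delta=\sum(1-1/n_i)C_i$, and use the same letter for proper transforms. The \emph{log canonical model} of $P$ is the unique normal modification $Y\to X$, with reduced exceptional curve $E=\sum E_v$, such that $(Y,\Delta+E)$ is log canonical and $K_Y+\Delta+E$ is relatively ample (see \cite{kol} and \cite[\S1]{w2}). It has $E\ne\emptyset$ exactly when $\Vol(P)>0$, \emph{which we assume from now on}. Define positive rational numbers $a_v,\kappa_v$ by
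$$K_Y+\Delta+E\equiv-\sum a_vE_v,\qquad \kappa_v=(K_Y+\Delta+E)\cdot E_v .$$
Then $\Vol(P)=-(K_Y+\Delta+E)^2=\sum a_v\kappa_v$.

\begin{lemma}\label{charts}
Near $p\in E$ one has $Y=\C^2/G$, where $G\subset GL_2(\C)$ is finite and $\Delta$ is the branch divisor. The inverse image of $E$ is $\{y=0\}$ or $\{xy=0\}$, and the stabilizer of each of its branches acts faithfully on that branch.
\end{lemma}
\begin{proof}
$(Y,\Delta)$ is log terminal at $p$, as it remains log canonical when the curve $E$ is added. The cover of $(Y,p)$ given by Lemma \ref{empty} is then log terminal, hence a quotient singularity. So $(Y,p)$, with its weighted curves, has a log cover by $(\C^2,0)$, and this is Galois since $\C^2-\{0\}$ is simply connected. It is unramified along $E$. This gives the last assertion, and shows that the inverse image of $E$ is a reduced log canonical plane curve, so is smooth or nodal. The group and this curve can be linearized together.
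\end{proof}

We call $\C^2\to Y$ the \emph{chart} at $p$. If the inverse image of $E$ is $\{xy=0\}$, then $p$ is a \emph{corner}; it is \emph{folded} if $G$ exchanges the axes. Distinct components of $E$ meet only at corners. Let $E_v^\circ$ be $E_v$ minus the corners, with the orbifold structure given by the charts. By adjunction $\chi(E_v^\circ)=-\kappa_v<0$. So $E_v^\circ$ is a hyperbolic orbifold, with one cusp for each branch of $E_v$ at a corner.

\begin{lemma}\label{local}
A log cover $f:P'\to P$ extends to a finite map $Y'\to Y$ which lifts to the charts. Moreover:
\begin{enumerate}
\item If $E'_v$ maps to $E_u$ with ramification index $e$, then $a'_v=ea_u$, and $E_v'^{\circ}\to E_u^\circ$ is an orbifold covering.
\item A point $p'$ is a corner if and only if $f(p')$ is. A lift at a corner has the form $(x^r\alpha,y^s\beta)$, with $\alpha,\beta$ units, up to exchanging the target coordinates. At other points it has the form $(x,y^e)$ in suitable source coordinates.
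\end{enumerate}
\end{lemma}
\begin{proof}
On the normalization $Y'$ of $Y$ in $X'$ one has $K_{Y'}+\Delta'+E'=f^*(K_Y+\Delta+E)$. Hence $Y'$ is the log canonical model, and $a'_v=ea_u$. The punctured chart at $p'$ is simply connected and maps to the orbifold $(Y-\{f(p')\},\Delta)$, so this map lifts to the chart at $f(p')$. The lift is a finite map of smooth germs, unramified off $\{y=0\}$ or $\{xy=0\}$. Such a map is $(x,y^e)$, respectively $(x^r,y^s)$, in suitable source coordinates. The remaining assertions follow.
\end{proof}

An orientable hyperbolic $2$-orbifold of finite area has $|\chi|\ge1/42$, and $|\chi|\geq1/6$ if it has a cusp. Write $\HH$ for the upper half-plane.

\begin{lemma}\label{count}
Let $O$ be such an orbifold, $S\subset O$ a non-empty proper closed subset, and $\tilde S\subset\HH$ any subset. At most $42|\chi(O)|$ holomorphic orbifold coverings $u:\HH\to O$ satisfy $u^{-1}(S)=\tilde S$.
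\end{lemma}
\begin{proof}
Suppose there is one, with covering group $\Lambda_0$. The others correspond to cosets of $\Lambda_0$ in the stabilizer $\Lambda\subset PSL_2(\R)$ of $\tilde S$. This is a closed subgroup which is not transitive on $\HH$. Its Lie algebra is invariant under the Zariski dense group $\Lambda_0$, so it is zero. Thus $\Lambda$ is a lattice, and $[\Lambda:\Lambda_0]\le42|\chi(O)|$.
\end{proof}

\section{Tangent covers}

\begin{definition}
Two log covers $f,g:P'\to P$ are \emph{tangent along} a component $E'_v$ if $f^*h/g^*h$ restricts to $1$ on $E'_v$ for every non-zero meromorphic function $h$ on $X$. They are \emph{tangent} if this holds along all components of $E'$.
\end{definition}

Tangency is an equivalence relation. For any log cover $\phi:P''\to P'$, the maps $f\phi$ and $g\phi$ are tangent if and only if $f$ and $g$ are. Maps tangent along $E'_v$ coincide on $E'_v$, since they induce the same valuation on the function field of $X$ and the same map of residue fields. The converse holds up to a constant.

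\begin{lemma}\label{rho}
Suppose $f$ and $g$ coincide on $E'_v$, with image $E_u$. Then there is $\rho\in\C^*$ such that
$$(f^*h/g^*h)|_{E'_v}=\rho^{\ord_{E_u}h}\quad\text{for all }h\neq0 .$$
If lifts $\tilde f,\tilde g$ coincide on a branch $\{y=0\}$ over $E'_v$ and map it to $\{y=0\}$, then $\rho=\tilde f^*y/\tilde g^*y$ on that branch.
\end{lemma}
\begin{proof}
Both maps have ramification index $e=a'_v/a_u$, and the left side is $1$ when $\ord_{E_u}h=0$. So the formula holds with $\rho$ a rational function on $E'_v$. On any branch over $E'_v$ in any chart, the lifts can be made to coincide by composing one of them with an element of the target's group $G$. Name the coordinates as in the statement. If $\ord_{E_u}h=1$, then $h/y$ is finite and non-zero at a general point of $\{y=0\}$, so $\rho=\tilde f^*y/\tilde g^*y$ on the branch. By Lemma \ref{local}, numerator and denominator are both $y^e$ times a unit. Thus $\rho$ has no zeros or poles on the normalization of $E'_v$, and is constant.
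\end{proof}

\begin{lemma}\label{tame}
If $f,g:P'\to P$ are tangent and $\pi f=\pi g$ for some log cover $\pi:P\to P_0$, then $f=g$.
\end{lemma}
\begin{proof}
Near the common image of a general point of $E'$, write $\pi=(x,y^e)$. Then $f^*x=g^*x$ and $f^*y=\zeta g^*y$ with $\zeta^e=1$. Lemma \ref{rho} gives $\zeta=\rho=1$, so $f=g$ on an open set, hence everywhere.
\end{proof}

\begin{definition}
$P$ is \emph{bounded} if there is a number $N(P)$ such that, for every pair $P'$, the log covers $P'\to P$ form at most $N(P)$ tangency classes.
\end{definition}

\begin{lemma}\label{down}
If $P$ is bounded and $P\to P_0$ is a log cover of degree $d$, then $d\le N(P)$ and $P_0$ is bounded.
\end{lemma}
\begin{proof}
The Galois closure has $d$ distinct maps to $P$ over $P_0$, and no two are tangent by Lemma \ref{tame}. Next, any finitely many log covers $P'\to P_0$ lift to $P$ once $P'$ is replaced by a log cover. Those with tangent lifts are tangent.
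\end{proof}

We need the theorem of Hauser and M\"uller on automorphisms of algebraic germs. It applies to every isolated singularity, as these are algebraizable \cite{art2}.

\begin{theorem}[\cite{hm}]\label{levi}
Let $(W,0)$ be an isolated singularity. There is a reductive algebraic group $R\subset\Aut(W,0)$, acting rationally on every $\cO_W/\mathfrak m^j$, such that each reductive subgroup acting in this way is conjugate to a subgroup of $R$. In particular this applies to each finite subgroup.
\end{theorem}

\begin{proposition}\label{criterion}
A commensurability class all of whose members are bounded contains a minimal pair.
\end{proposition}
\begin{proof}
Let $P_1,P_2$ belong to the class. We first find a common cover which is Galois over both. Choose a common log cover $Q$ with $C=0$, and let $F_1,F_2\subset F$ be the function fields of $P_1,P_2,Q$. In an algebraic closure of $F$, let $\Omega$ be the union of the fields of all log covers $Q'$ of $Q$. It is also the union of the fields of all log covers of $P_i$, so it is Galois over $F_i$. Put $\Pi_i=\Gal(\Omega/F_i)$, and let $\Pi\subset\Aut(\Omega)$ be generated by $\Pi_1$ and $\Pi_2$.

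Let $\mathcal E$ be the set of embeddings $F\to\Omega$ given by an \emph{arbitrary} log cover from one of these $Q'$ to $Q$. Any finitely many of them come from a single $Q'$. So tangency is defined on $\mathcal E$, and has at most $N(Q)$ classes. An element of $\Pi_i$ acts as an automorphism of each $Q'$ which is Galois over $P_i$, and these $Q'$ are cofinal. Hence $\Pi$ acts on $\mathcal E$ and permutes the tangency classes. Let $H$ be the kernel of this permutation action.

Let $\iota\in\mathcal E$ be the inclusion. If $\sigma\in H\cap\Pi_1$, then $\sigma\iota$ and $\iota$ are tangent and agree on $F_1$. By Lemma \ref{tame} they are equal, so $\sigma\in\Gal(\Omega/F)\subset\Pi_2$. By symmetry,
$$H\cap\Pi_1=H\cap\Pi_2\subset\Gal(\Omega/F).$$
This group is normal in both $\Pi_i$. It is open, since it contains every element of $\Gal(\Omega/F)$ which fixes a finite set of representatives of the classes. Its fixed field therefore defines a log cover $W$ of $Q$ with $P_i=W/G_i$ for finite groups $G_i$.

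Apply Theorem \ref{levi} to $W$. Finite subgroups of $R$ have order at most $N(W)$ by Lemma \ref{down}. So $R$ contains no $\C^*$, and is finite. Both $G_i$ are conjugate into $R$, so $P_1$ and $P_2$ are log covers of $W/R$.

Finally, fix $P$ in the class and choose a log cover $P\to P_0$ of largest degree, as Lemma \ref{down} allows. Any $P_1$ in the class has a common log quotient with $P_0$. By maximality, that quotient is $P_0$.
\end{proof}

\section{Pairs with a corner}

In this section $Y$ has a corner. The same is then true throughout the commensurability class, and every $E_v^\circ$ has a cusp, since $E$ is connected.

Consider a cusp of $E_v^\circ$, represented by the $x$-axis in the chart at a corner. Let $d$ be the order of the stabilizer of this axis, and let the $y$-axis lie over $E_w$; possibly $w=v$. Define the \emph{length} of the cusp to be
$$\ell=a_w/d .$$

\begin{lemma}\label{length}
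If a log cover maps a cusp of length $\ell'$ to a cusp of length $\ell$ with local degree $m$, then $\ell'=m\ell$.
\end{lemma}
\begin{proof}
For a lift $(x^r\alpha,y^s\beta)$ one has $m=rd/d'$. The exponent $r$ is also the ramification index along $\{x=0\}$, so $a'_{w}=ra_w$ for the components under the two $y$-axes. Hence $\ell'=ra_w/d'=m\ell$.
\end{proof}

Lengths of horocycles behave in the same way. Given a uniformization $u:\HH\to E_v^\circ$ and $\epsilon>0$, take at each parabolic fixed point the closed horoball whose boundary, modulo the stabilizer of the point, has length $\epsilon\ell$. Let $\tilde S_\epsilon(u)$ be the union of these horoballs. For a log cover $f$, Lemma \ref{length} gives
\begin{equation}\label{horo}
\tilde S_\epsilon(f\circ u)=\tilde S_\epsilon(u).
\end{equation}

Say that $f,g:P'\to P$ have the \emph{same leading term} at a corner $p'$ if $f(p')=g(p')$ and they have lifts $(x^r\alpha,y^s\beta)$ and $(x^r\alpha',y^s\beta')$ with $\alpha(0)=\alpha'(0)$ and $\beta(0)=\beta'(0)$.

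\begin{lemma}\label{spread}
Two log covers with the same leading term at one corner are tangent.
\end{lemma}
\begin{proof}
Let $p'$ be a corner on $E'_v$, with the $x$-axis lying over $E'_v$. As $E'$ is connected, it suffices to show that $f,g$ have the same leading term at $p'$ if and only if they are tangent along $E'_v$.

Suppose they are tangent along $E'_v$, and choose lifts which coincide on the $x$-axis. Then the exponents agree and $\alpha=\alpha'$ on this axis. Also $\beta=\beta'$ there, by Lemma \ref{rho}.

Conversely, suppose the leading terms agree. Then $f$ and $g$ restrict to orbifold coverings of the same $E_u^\circ$, with the same leading term at a cusp. In the canonical parameters $q',q$ of hyperbolic cusps, a covering is exactly $q=cq'^{\,m}$, so it is determined by its leading term. Hence $f=g$ on $E'_v$. On the $x$-axis the two given lifts now differ by an element of $G$ stabilizing the target axis. Since $\alpha(0)=\alpha'(0)$, this element acts trivially on that axis, so the lifts coincide there. Lemma \ref{rho} gives $\rho=\beta(0)/\beta'(0)=1$.
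\end{proof}

\begin{proposition}\label{corner}
A pair with a corner is bounded.
\end{proposition}
\begin{proof}
Choose $\epsilon$ so small that, on each $E_u^\circ$, the closed cusp neighborhoods with boundary lengths $\epsilon\ell$ form a proper subset $S_u$. Let $P'$ admit a log cover to $P$. Fix a corner $p'$, and uniformize the components $E'_v,E'_w$ under its two axes. By \eqref{horo}, the inverse image of $\bigcup S_u$ in either copy of $\HH$ is the same for all log covers $f:P'\to P$. By Lemma \ref{count} there are at most $M=42\sum\kappa_u$ possibilities for $f|_{E'_v}$, and likewise for $f|_{E'_w}$.

These restrictions determine $p=f(p')$, and they determine a lift of $f$ on each axis up to the group $G_p$ of the chart at $p$. The leading term can be read off from the two axes. By Lemma \ref{spread}, there are at most $M^2\max_p|G_p|^2$ tangency classes.
\end{proof}

\begin{proposition}\label{volbound}
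If $E_v^\circ$ has a cusp of length $\ell$, then every log cover $P\to P_0$ has degree at most $36\,\kappa_v\Vol(P)/\ell$.
\end{proposition}
\begin{proof}
$E_v^\circ$ covers its image with degree at most $6\kappa_v$, so the image cusp has length $\ell_0\ge\ell/(6\kappa_v)$. The component under the other axis at that corner has $a\ge\ell_0$ and $\kappa\ge1/6$. Hence $\Vol(P_0)\ge\ell/(36\kappa_v)$.
\end{proof}

\section{Pairs without a corner}

Now $E$ is a smooth irreducible curve and $E^\circ$ is a compact hyperbolic orbifold. Call $P$ \emph{plain} if in addition $Y$ is smooth and $C=0$. A log cover of a plain pair is plain.

Every pair without a corner has a plain Galois log cover. Indeed, the orbifold $Y$ retracts to $E^\circ$, so a torsion-free normal subgroup of finite index in the Fuchsian group $\pi_1^{orb}(E^\circ)$ defines an orbifold covering of $Y$ by a manifold.

Let $P$ be plain. Write $g$ for the genus of $E$, $K$ for its canonical bundle, $N$ for its normal bundle, and $L=N^{-1}$. The single coefficient $a_v$ is $a=(2g-2)/\deg L$. We call $P$ a \emph{cone} if it is isomorphic to the contraction of the zero section of $N$.

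We recall the obstructions to being a cone, which go back to Grauert \cite{gra}. For $j\geq0$ let $\cA_j$ be the sheaf on $E$ of vector fields $t^j(\phi(x)\partial_x+\psi(x)t\partial_t)$ on $N$, where $t$ is a fiber coordinate. There is an exact sequence
\begin{equation}\label{atiyah}
0\to L^j\to\cA_j\to K^{-1}L^j\to0 .
\end{equation}
It is the Atiyah sequence of $N$ tensored with $L^j$, so its class in $H^1(K)$ is a non-zero multiple of $\deg L$. Put $\cU_k=\exp\prod_{j\ge k}\cA_j$. Then $\cU_1$ is the sheaf of automorphisms of the formal completion of $N$ which induce the identity on $E$ and on its normal bundle. The quotient $\cU_k/\cU_{k+1}=\cA_k$ is central in $\cU_1/\cU_{k+1}$.

An \emph{atlas} is a system of local isomorphisms from the formal completion of $Y$ to that of $N$, covering $E$ and inducing the identity on $E$ and on its normal bundle. It has \emph{order $\ge k$} if its transition maps lie in $\cU_k$. Their leading terms then define a class in $H^1(E,\cA_k)$.

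\begin{lemma}\label{class}
All atlases of order $\geq k$ have the same class in $H^1(E,\cA_k)$.
\end{lemma}
\begin{proof}
On a common open cover, two such atlases differ by sections $\gamma_i$ of $\cU_1$ which agree on overlaps modulo $\cU_k$. So the terms of weight $<k$ in $\log\gamma_i$ form a global vector field $\xi$. Composing one atlas with $\exp(-\xi)$ does not change its leading cocycle, by centrality. After this the $\gamma_i$ lie in $\cU_k$, and the two leading cocycles differ by a coboundary.
\end{proof}

The class vanishes exactly when the atlas can be corrected to one of order $\ge k+1$. If this can be done indefinitely, the corrections converge on a fixed cover by discs. Then $X$ is formally a cone, hence a cone by Artin's approximation theorem \cite{art1}. Otherwise there is a largest $k$, the \emph{order} of $P$, and a well-defined non-zero class
$$\theta(P)\in H^1(E,\cA_k).$$

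\begin{lemma}\label{pull}
Let $f:P'\to P$ be a log cover of plain pairs, with ramification index $e$ along $E'$. Then $P'$ is a cone if and only if $P$ is. If they are not cones, then $k'=ek$ and $\theta(P')=f^*\theta(P)$.
\end{lemma}
\begin{proof}
The map $E'\to E$ is unramified, and $f$ induces a map $f_0:N'\to N$ of degree $e$ on fibers. Lifting vector fields by $f_0$ identifies $f^*\cA_j$ with $\cA'_{ej}$. An atlas for $P$ lifts uniquely to one for $P'$, by extracting an $e$-th root of the fiber coordinate, and a transition map $\exp\xi$ lifts to $\exp f_0^*\xi$. Finally $H^1(E,\cA_k)\to H^1(E',f^*\cA_k)$ is injective, as one sees by taking traces.
\end{proof}

In particular $a/k$ is constant on the plain pairs of a commensurability class. A plain pair is of \emph{diagonal type} if it is not a cone and $L^k\cong K^2$.

\begin{lemma}\label{zeros}
To each plain pair $P$ which is not a cone one can assign a finite set $S(P)\subset E$ so that $S(P')=f^{-1}S(P)$ for every log cover $f:P'\to P$. This set is empty exactly when $P$ is of diagonal type.
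\end{lemma}
\begin{proof}
We first produce a line bundle $M$ and a non-zero class $\bar\theta\in H^1(M)$. If $\theta(P)$ has non-zero image in $H^1(K^{-1}L^k)$, take $M=K^{-1}L^k$ and let $\bar\theta$ be this image.

Otherwise $\theta(P)$ comes from $H^1(L^k)$, and we take $M=L^k$. Here $M\not\cong K$: for if $L^k\cong K$, the connecting map $H^0(\cO_E)\to H^1(K)$ of \eqref{atiyah} is onto, which would give $\theta(P)=0$. Since $H^1(M)\ne0$, it follows that $\deg M<2g-2$. Then $H^0(K^{-1}L^k)=0$, so $\theta(P)$ comes from a unique $\bar\theta\in H^1(M)$.

By Lemma \ref{pull}, a log cover preserves the case we are in and pulls back $(M,\bar\theta)$ to $(M',\bar\theta')$, up to a constant. Give $M$ a Hermitian metric whose curvature is a constant multiple of the hyperbolic area form; it is unique up to scale. Let $S(P)$ be the zero set of the harmonic $(0,1)$-form representing $\bar\theta$. Unramified coverings preserve these metrics and harmonic forms, so $S(P')=f^{-1}S(P)$.

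The conjugate Hodge star of the harmonic form is a non-zero holomorphic section of $KM^{-1}$. So $S(P)$ is finite, and is empty exactly when $M\cong K$. This can only happen in the first case, where it means $L^k\cong K^2$. Conversely, $L^k\cong K^2$ puts us in the first case, because $H^1(K^2)=0$.
\end{proof}

Thus being of diagonal type is also constant on the plain pairs of a class.

\begin{proposition}\label{plain}
Let $P$ be plain and not a cone.
\begin{enumerate}
\item $P$ is bounded, unless it is of diagonal type and $E$ is arithmetic.
\item In all cases, each pair commensurable with $P$ has volume at least $a/(42k)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose two log covers $f,f':P'\to P$ coincide on $E'$. The induced maps $N'\to N$ differ by the constant $\rho$ of Lemma \ref{rho}, so $f^*\theta(P)=\rho^kf'^*\theta(P)$. Both pull-backs equal $\theta(P')\neq0$, whence $\rho^k=1$. So each covering $E'\to E$ accounts for at most $k$ tangency classes.

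It remains to count these coverings. Uniformize $E'$. If $S(P)\neq\emptyset$, Lemmas \ref{zeros} and \ref{count} leave at most $42(2g-2)$ of them. In general, use one of them to regard $\pi_1(E')\subset\pi_1(E)$ as subgroups of $PSL_2(\R)$. Any other is induced by an element of the commensurator of $\pi_1(E)$, and depends only on its coset modulo $\pi_1(E)$. By Margulis's theorem \cite{mar}, a non-arithmetic lattice has finite index in its commensurator. This proves (1).

For (2), write the given pair as $W/G$ with $W$ plain. Since $a/k$ is an invariant of the class, we may assume $W=P$. By the first paragraph and Lemma \ref{tame}, at most $k$ elements of $G$ act trivially on $E$. So $|G|\le42k(2g-2)$, while $\Vol(P)=a(2g-2)$.
\end{proof}

\begin{proposition}\label{diagonal}
For every curve $B$ of genus at least $2$, the singularity $D_B$ is of diagonal type. Conversely, a plain pair of diagonal type with exceptional curve $E$ is commensurable with $D_E$.
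\end{proposition}
\begin{proof}
Exchanging the factors of $B\times B$ gives a double log cover $D_B\to D_B^+$. Here $D_B^+$ is the contraction of the diagonal in the symmetric square of $B$; it is plain, with $L=K^2$. A local coordinate $z$ on $B$ gives coordinates $x=(z_1+z_2)/2$ and $t=(z_1-z_2)^2/4$, and these form an atlas. A change of coordinate $z'=\phi(z)$ gives
$$x'=\phi(x)+\tfrac12\phi''(x)\,t+O(t^2),\qquad t'=\phi'(x)^2\,t+O(t^2).$$
So the leading cocycle maps in $K^{-1}L=K$ to $\frac12\,d\log\phi'$. This represents a non-zero multiple of the Chern class of $K$. Hence $D_B^+$ has order $1$, and $D_B^+$ and $D_B$ are of diagonal type.

Let $P$ be of diagonal type, with data $E,L,k$, and let $Y^+$ be the log canonical model of $D_E^+$. By the exponential sequence, $\Pic(Y^+)\to\Pic(E)$ is onto and its kernel is a vector space. So $L$ extends to a $k$-th root of $\cO_{Y^+}(-E)$. The associated cyclic cover branched along $E$ gives a plain pair $\tilde P$ with the same data $E,L,k$, by Lemma \ref{pull}.

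We claim $P\cong\tilde P$. By \eqref{atiyah}, $H^1(\cA_k)\cong H^1(K)=\C$, and $H^1(\cA_j)=0$ for $j>k$. Rescaling the identification of the normal bundles multiplies $\theta$ by an arbitrary non-zero constant, so we may assume $\theta(P)=\theta(\tilde P)$. The transition maps can then be made to agree modulo $\cU_{k+1}$. If they agree modulo $\cU_j$ with $j>k$, their difference is a cocycle in $\cA_j$, hence a coboundary, and they can be made to agree modulo $\cU_{j+1}$. So the two singularities are formally isomorphic, and therefore isomorphic \cite{art1}.
\end{proof}

\section{The minimal pair}

\begin{proof}[Proof of Theorem \ref{main}]
Two minimal pairs in one class cover each other. They therefore have the same positive volume, and the covers are isomorphisms. This gives uniqueness. We now separate four cases.

If $P$ has a corner, then (1) holds by Propositions \ref{corner} and \ref{criterion}. Otherwise write $P=W/G$ with $W$ plain.

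If $W$ is of diagonal type with arithmetic exceptional curve, then (3) holds by Proposition \ref{diagonal}.

If $W$ is not of this kind and is not a cone, the same is true of every plain pair in the class. By Proposition \ref{plain} and Lemma \ref{down}, all members of the class are bounded, so (1) holds.

Finally let $W$ be a cone, with its natural action of $T=\C^*$. After conjugating each separately, we may assume that $T$ and $G$ lie in the group $R$ of Theorem \ref{levi}. Automorphisms preserve the filtration of $\cO_W$ by order along $E$. Being reductive, $R$ acts faithfully on the associated graded ring. There $T$ acts by a scalar in each degree, so $T$ is central in $R$. Its action descends to a good action on $W/G$ which preserves the branch curve. Thus (2) holds.

It remains to see that the alternatives exclude each other. In case (2) the volumes in the class approach $0$. They are bounded below in case (1), and also in case (3) by Propositions \ref{diagonal} and \ref{plain}(2).

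Suppose the class of $D_B$, with $B$ arithmetic, had a minimal pair, with exceptional orbifold $\HH/\Lambda_0$. Let $\Lambda$ be any lattice commensurable with $\pi_1(B)$. Choose a normal subgroup $\Lambda'\subset\Lambda$ of finite index which is contained in $\pi_1(B)$, and put $B'=\HH/\Lambda'$. The quotient of $D_{B'}$ by the diagonal action of $\Lambda/\Lambda'$ belongs to the class, and its exceptional orbifold is $\HH/\Lambda$. By Lemma \ref{local}, $\Lambda$ is conjugate into $\Lambda_0$. So all maximal lattices commensurable with $\pi_1(B)$ are conjugate. But an arithmetic commensurability class contains infinitely many conjugacy classes of maximal lattices \cite{bor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonstar} and its Corollary]
If there is no corner, resolving the cyclic quotient points of $Y$ produces a star-shaped graph. So $P$ has a corner, and case (1) holds. The numbers in Proposition \ref{volbound} are determined by the decorated graph. In the Corollary, necessity follows by passing to the boundary of the minimal pair. Sufficiency holds because orbifold coverings of a boundary extend to log covers.
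\end{proof}

\section{Quotients of orbifold splice quotients}

In this section all links are rational homology spheres and no corner is folded. Then $E$ is a tree of rational curves. The group $\Pic^0(Y)$ of line bundles of degree zero on every $E_v$ is the vector space $H^1(Y,\cO_Y)$, and its elements are trivial on $E$.

Each $E_v^\circ$ has at least three cusps and cone points in all. The minimal orbifold resolution of \cite{nw3} is obtained from $Y$ by minimally resolving its singular points, and blowing up once each smooth point of $Y$ where $\Delta$ meets $E$. The nodes of its graph are the $E_v$, and its ends correspond to the cone points.

Let $q\in E$ not be a corner. A \emph{slice} at $q$ is a curve on $X$ whose proper transform meets $E$ only at $q$, and whose inverse image in the chart is smooth and transversal to $\{y=0\}$. Such an inverse image is a $G$-invariant graph $x=\psi(y)$. If some $C_i$ passes through $q$, then $G$ contains a reflection fixing $\{x=0\}$, and $C_i$ is the only slice. At any other cone point the slices are the images of the end-curves. So the End-Curve Theorem, in the form \cite[(6.8)]{nw3}, reads:
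\begin{quote}
\emph{$P$ is an orbifold splice quotient if and only if there is a $\Q$-Cartier slice at each cone point.}
\end{quote}

\begin{lemma}\label{slices}
An orbifold splice quotient has a $\Q$-Cartier slice at every point of $E$ other than the corners.
\end{lemma}
\begin{proof}
Work on the minimal orbifold resolution, with $\Q$-Cartier end-curves fixed. The semigroup and congruence conditions are equivalent to Okuma's monomial condition (\cite{oku}, \cite[\S13]{nw1}). This says that for each branch of the graph at a node $E_v$ there is an effective divisor, supported on the exceptional curves and end-curves of that branch, with degree $1$ on $E_v$ and degree $0$ on all other exceptional curves.

Take such divisors $D_1,D_2$ for two different branches. The class of $D_1-D_2$ is a torsion element of $\Pic^0$, hence zero. As $D_1$ and $D_2$ are disjoint, they span a pencil without base points. The resulting map to $\mathbb P^1$ is an isomorphism on $E_v$ and is constant on each branch. Its fiber through any point of $E_v$ where no branch is attached is a $\Q$-Cartier slice.
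\end{proof}

\begin{proof}[Proof of Theorem \ref{splice}]
Let $f:P\to P_0$ be the log cover. The link of $X_0$ is a rational homology sphere, since $f$ is onto on rational homology. A folded corner maps to a folded corner, so $P$ has none. Thus the discussion above applies to both pairs. We use orbifold divisors and line bundles, given by invariant data in the charts; a slice counts as its reduced inverse image.

Let $q_0$ be a cone point of $E_0$, and let $D_0$ be any slice there. Choose $r>0$ and an exceptional divisor $Z$ such that $\cO(rD_0+Z)\in\Pic^0(Y_0)$. Write this bundle as $\mathcal N^r$ with $\mathcal N\in\Pic^0(Y_0)$, and put $\cL=\cO(D_0)\otimes\mathcal N^{-1}$. Then $\cL^r\cong\cO(-Z)$, and $\cL|_{E_0}$ has a section $\bar s$ whose only zero is a simple one at $q_0$.

By Lemma \ref{local}, $f^*D_0$ consists of one slice at each point of $f^{-1}(q_0)$. Let $D$ be a sum of $\Q$-Cartier slices at the same points (Lemma \ref{slices}). Equations of two slices at one point transform by the same character of $G$. So $f^*\cL\otimes\cO(-D)$ is an ordinary line bundle on $Y$, and it has degree zero on every component. Some power of it is given by an exceptional divisor, which must be zero. As $\Pic^0(Y)$ is torsion-free, $f^*\cL\cong\cO(D)$.

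Let $s$ be a section of $f^*\cL$ with divisor $D$. On the connected compact curve $E$ it has the same zeros as $f^*\bar s$, so after scaling $s|_E=f^*\bar s$. Summing $s$ over the sheets of $f$ gives a section $s_0$ of $\cL$ with
$$s_0|_{E_0}=(\deg f)\,\bar s .$$
The zero divisor of $s_0$ is therefore a slice at $q_0$. It is $\Q$-Cartier, because $s_0^r$ is a function on $X_0$ with no other zeros. Since $q_0$ was an arbitrary cone point, $P_0$ is an orbifold splice quotient.
\end{proof}

\section{Examples}

\begin{example}
We find the minimal pair of the splice type singularity $X\subset\C^4$ given by
$$x_1^2+x_2^3+x_3x_4^2=0,\qquad x_3^2+x_4^3+x_1^3x_2=0 .$$
Its splice diagram has two nodes, with weights $(2,3,7)$ and $(2,3,11)$, and edge determinant $41$. So $E=E_1\cup E_2$, each $E_i^\circ$ is the modular orbifold with $\kappa_i=1/6$, and
$$E_1^2=-11/246,\qquad E_2^2=-7/246,\qquad E_1\cdot E_2=1/41 .$$
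One finds $a_1=13$, $a_2=17$ and $\Vol(X)=5$. The two cusps have lengths $17/41$ and $13/41$.

Let $f:X\to P_0$ be a log cover. Each $E_i^\circ$ has the least possible area, so it maps isomorphically to its image. The images are distinct because the cusp lengths differ. Hence $\deg f$ is the ramification index along $E_2$, and Lemma \ref{length} gives $17/41=17/(d_0\deg f)$ for an integer $d_0$. Thus $\deg f$ divides $41$.

On the other hand, the diagonal group $(1/41)[21,14,18,12]$ acts on $X$, freely off $0$. So the quotient is the minimal pair. It is a splice quotient of volume $5/41$, and every pair commensurable with $X$ is a cover of it unramified off $0$.
\end{example}

\begin{example}\label{ex:top}
Commensurable links need not carry any commensurable singularities. Let $M(g,n)$ be the link whose resolution consists of two curves of genus $g$ and self-intersection $-2n$, meeting transversally in $n$ points. It is made from two copies of $F\times S^1$, where $F$ has genus $g$ and $n$ boundary circles, glued along each torus by one fixed matrix which does not depend on $g$ or $n$.

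Take $g=2$, and let $b/m$ be an even integer. Then $F$ has a connected covering of degree $b$ in which every boundary circle has degree $m$. Indeed, the boundary permutations are even, so their product is a commutator, and the second handle can be used to ensure transitivity. Combined with the $m$-fold covering of $S^1$, this gives a covering $M(g',nb/m)\to M(2,n)$, where $2g'-2+nb/m=b(n+2)$. The choices $(b,m)=(6n,3n)$ for $M(2,n)$ and $(b,m)=(2n(n+2),n+2)$ for $M(2,1)$ give the same manifold. So all the $M(2,n)$ are topologically commensurable.

A singularity with link $M(2,n)$ has $\kappa_i=n+2$, $a_i=(n+2)/n$ and volume $2(n+2)^2/n$. By Proposition \ref{volbound}, a singularity with link $M(2,1)$ has degree at most $648$ over its minimal pair. So every volume in its class has denominator at most $648$. If $n>648$ is prime, no singularity with link $M(2,n)$ is commensurable with any singularity with link $M(2,1)$.
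\end{example}

\begin{example}\label{ex:arnold}
Let a cocompact triangle group $\Lambda$ act diagonally on $\HH\times\HH$, and contract the image of the diagonal in the quotient. The resulting singularity is covered by some $D_B$, so it is not weighted homogeneous. It has the same graph as the weighted homogeneous singularity defined by the automorphic forms of $\Lambda$.

For fourteen groups $\Lambda$, the latter is one of Arnold's exceptional unimodal hypersurfaces \cite{dol}, and the graph supports exactly one other analytic type \cite{lau}. That other type is therefore the contracted diagonal. All of these groups except $(3,4,5)$ are arithmetic \cite{tak}. So thirteen of the fourteen non-homogeneous exceptional singularities, among them $x^2+y^3+z^7+yz^5=0$, belong to case (3) of Theorem \ref{main}. Only the remaining one, of type $S_{12}$, covers a minimal pair.
\end{example}

\begin{thebibliography}{99}
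\bibitem{art1} M. Artin, \emph{On the solutions of analytic equations}, Invent. Math. 5 (1968), 277--291.
\bibitem{art2} M. Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES 36 (1969), 23--58.
\bibitem{bor} A. Borel, \emph{Commensurability classes and volumes of hyperbolic 3-manifolds}, Ann. Scuola Norm. Sup. Pisa 8 (1981), 1--33.
\bibitem{dol} I. Dolgachev, \emph{Quotient-conical singularities on complex surfaces}, Funct. Anal. Appl. 8 (1974), 160--161.
\bibitem{ghh} O. Goodman, D. Heard and C. Hodgson, \emph{Commensurators of cusped hyperbolic manifolds}, Experiment. Math. 17 (2008), 283--306.
\bibitem{gra} H. Grauert, \emph{\"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. 146 (1962), 331--368.
\bibitem{hm} H. Hauser and G. M\"uller, \emph{Algebraic singularities have maximal reductive automorphism groups}, Nagoya Math. J. 113 (1989), 181--186.
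\bibitem{kol} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.
\bibitem{kri} R. Krishnamoorthy, \emph{Correspondences without a core}, Algebra Number Theory 12 (2018), 1173--1214.
\bibitem{lau} H. Laufer, \emph{On minimally elliptic singularities}, Amer. J. Math. 99 (1977), 1257--1295.
\bibitem{mar} G. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.
\bibitem{moc} S. Mochizuki, \emph{Correspondences on hyperbolic curves}, J. Pure Appl. Algebra 131 (1998), 227--244.
\bibitem{mum} D. Mumford, \emph{The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES 9 (1961), 5--22.
\bibitem{neu} W. Neumann, \emph{Commensurability and virtual fibration for graph manifolds}, Topology 36 (1997), 355--378.
\bibitem{nw1} W. Neumann and J. Wahl, \emph{Complete intersection singularities of splice type as universal abelian covers}, Geom. Topol. 9 (2005), 699--755.
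\bibitem{nw2} W. Neumann and J. Wahl, \emph{The End Curve Theorem for normal complex surface singularities}, J. Eur. Math. Soc. 12 (2010), 471--503.
\bibitem{nw3} W. Neumann and J. Wahl, \emph{Orbifold splice quotients and log covers of surface pairs}, arXiv:2011.09077.
\bibitem{oku} T. Okuma, \emph{Universal abelian covers of certain surface singularities}, Math. Ann. 334 (2006), 753--773.
\bibitem{tak} K. Takeuchi, \emph{Arithmetic triangle groups}, J. Math. Soc. Japan 29 (1977), 91--106.
\bibitem{w1} J. Wahl, \emph{A characteristic number for links of surface singularities}, J. Amer. Math. Soc. 3 (1990), 625--637.
\bibitem{w2} J. Wahl, \emph{The volume of a surface or orbifold pair}, arXiv:2312.14271.
\end{thebibliography}
\end{document}
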